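\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{problemfive}{Problem 5}
\newtheorem*{problemeight}{Problem 8}

\newcommand{\vol}{\operatorname{vol}}
\newcommand{\cR}{\mathcal{R}}

\begin{document}

\title[Surface area and two Busemann-Petty problems]
{A short solution to the fifth and the eighth Busemann-Petty problems near the ball via surface area}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short elementary proof, the same in all dimensions $n\ge 3$, of the theorem of Alfonseca, Nazarov, Ryabogin and Yaskin that ellipsoids are the only solutions of the fifth and the eighth Busemann-Petty problems in a Banach-Mazur neighborhood of the ball.
\end{abstract}

\maketitle

\section{Introduction}

Two of the ten questions in the 1956 list of Busemann and Petty \cite{BP} propose the following characterizations of ellipsoids by their central sections.

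\begin{problemfive}
Let $K\subset\mathbb R^n$, $n\ge3$, be an origin-symmetric convex body such that, for some constant $c$,
\begin{equation}\label{bp5}
h_K(\theta)\vol_{n-1}(K\cap\theta^\perp)=c\qquad\forall\theta\in S^{n-1}.
\end{equation}
Is $K$ an ellipsoid?
\end{problemfive}

As usual, $h_K(\theta)=\max_{x\in K}\langle x,\theta\rangle$ denotes the support function, and $\theta^\perp$ the orthogonal complement of $\theta$.

\begin{problemeight}
Let $K\subset\mathbb R^n$, $n\ge3$, be an origin-symmetric convex body such that, for some constant $c$,
\begin{equation}\label{bp8}
f_K(\theta)=c\,\vol_{n-1}(K\cap\theta^\perp)^{n+1}\qquad\forall\theta\in S^{n-1}.
\end{equation}
Is $K$ an ellipsoid?
\end{problemeight}

The function $f_K$ is the curvature function of $K$. No smoothness is assumed: \eqref{bp8} says that the surface area measure of $K$ has a density $f_K$ with respect to the Lebesgue measure on $S^{n-1}$, given by the right-hand side.

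The purpose of this note is to give a simple proof of the following result of Alfonseca, Nazarov, Ryabogin and Yaskin \cite{ANRY}.

\begin{theorem}
For every $n\ge3$, the Euclidean ball has a neighborhood in the Banach-Mazur distance in which every origin-symmetric convex body $K\subset\mathbb R^n$ satisfying \eqref{bp5} or \eqref{bp8} is an ellipsoid.
\end{theorem}

For \eqref{bp5}, the restriction $n\ge3$ cannot be dropped because of the Radon curves; see \cite{ANRY}.

The proof in \cite{ANRY} compares the support and the radial functions by means of the spherical maximal function. For Problem 8, it also solves a Monge-Amp\`ere equation using H\"older and $L^2$ estimates for singular integrals, and invokes uniqueness in the Minkowski problem. In two recent preprints \cite{S5,S8}, Shao gives affirmative answers to both problems with no closeness assumption, by long computer-assisted arguments. As reported in \cite{S8}, Problem 8 for $n=3$ was settled by Ryabogin, Tatarko, Yaskin and Zvavitch. The preprint \cite{S5} also contains a short computer-free proof of an explicit local stability estimate for Problem 5 when $n\ge6$, and separate local arguments for $n=4,5$ and for $n=3$.

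Our proof treats both problems through the surface area. Near the ball, the surface area controls the Dirichlet integral of the radial function $\rho_K$, and in both problems we bound it from above using the trivial inequality $\rho_K\le h_K$. For Problem 8, we insert this inequality into the formula for the volume. This loses a factor of $2$, which the Poincar\'e inequality for harmonics of degree at least $4$ can afford, and no regularity theory is needed. For Problem 5, we insert it into Cauchy's projection formula. Apart from such classical formulas, which can be found in \cite{Sch}, we use only the eigenvalues of the Laplacian and of the Radon transform on the sphere.

Several ingredients are borrowed. The use of the isotropic position and of the spectral gap of the Radon transform follows \cite{ANRY}; see also the earlier work \cite{FNRZ}. The expansion in Lemma \ref{area} is the one on which Fuglede \cite{F} based his stability theorem for the isoperimetric inequality. Our normalization and the pointwise inequality \eqref{contact} appear in \cite[(1.2) and Lemma 3.1]{S5}, and a gradient estimate close to Lemma \ref{gap} is obtained in \cite[(4.3)]{S5} from the distributional Laplacian of the norm.

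\section{Linear images of solutions}

We recall why the solutions of each problem form a $GL(n)$-invariant class. Given $T\in GL(n)$ and $\theta\in S^{n-1}$, write $T^*\theta=tu$ with $t>0$, $u\in S^{n-1}$, and put $d=|\det T|$. The map $T$ takes a hyperplane element with normal $u$ to one with normal $\theta$, and multiplies its area by $d/t$. This applies to $K\cap u^\perp$ and, by the area formula, to $\partial K$. Since the map $\theta\mapsto u$ of the sphere has Jacobian $d/t^n$, we get
\begin{gather*}
h_{TK}(\theta)=t\,h_K(u),\qquad f_{TK}(\theta)=\frac{d^2}{t^{n+1}}f_K(u),\\
\vol_{n-1}(TK\cap\theta^\perp)=\frac dt\vol_{n-1}(K\cap u^\perp),
\end{gather*}
where $f_{TK}$ exists whenever $f_K$ does. The powers of $t$ cancel in \eqref{bp5} and in \eqref{bp8}, so only the constant $c$ changes.

\section{The choice of position}

Assume that the theorem fails for some $n\ge3$. Then there is a sequence of bodies $K_j$, none of them an ellipsoid, which approach the ball in the Banach-Mazur distance and either all satisfy \eqref{bp5} or all satisfy \eqref{bp8}, with constants depending on $j$. Passing to linear images, we may suppose that their radial functions $\rho_{K_j}(\theta)=\max\{t:t\theta\in K_j\}$ tend to $1$ uniformly.

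Let $\kappa_n$ be the volume of the unit ball $B_2^n$. The matrices
\[
M_j=\frac{n+2}{\kappa_n}\int_{K_j}x\otimes x\,dx
\]
tend to the identity. Replacing $K_j$ by $M_j^{-1/2}K_j$, we keep the uniform convergence and make $K_j$ isotropic, that is, we make $\int_{K_j}x\otimes x\,dx$ a scalar matrix. Finally, we dilate $K_j$ by a factor tending to $1$ so that $\rho_{K_j}^{n-1}$ has mean value $1$.

From now on we drop the index $j$ and write $K$, $\rho$, $h$ for the body and its radial and support functions. Integrals are taken over $S^{n-1}$ with respect to the uniform probability measure $\sigma$, the norm of $L^2(\sigma)$ is $\|\cdot\|$, and $\nabla$ is the spherical gradient. Limits refer to $j\to\infty$, estimates are claimed for large $j$, and $C$, $C'$ are positive constants depending only on $n$, which may change from line to line. In an identity between functions, $o(\cdot)$ refers to the $L^2$-norm of the error.

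The functions $\rho$ and $h$ are Lipschitz, and $\rho\le h\le\max\rho$, so both tend to $1$ uniformly. Put
\[
g=\rho^{n-1}-1.
\]
This is an even Lipschitz function of mean zero, $\|g\|_\infty\to0$, and $\|g\|>0$ because $K$ is not a ball. As $\|g^2\|\le\|g\|_\infty\|g\|$, Taylor's formula gives, for every fixed $p\in\mathbb R$,
\begin{equation}\label{lin1}
\rho^p=1+\frac{p}{n-1}\,g+o(\|g\|).
\end{equation}

Let $g=g_2+g_4+\dots$ be the expansion of $g$ in spherical harmonics. By isotropy, every trace-free quadratic form has integral zero over $K$. In polar coordinates, this says that $\rho^{n+2}$ is orthogonal to the harmonics of degree $2$. Hence \eqref{lin1} with $p=n+2$ yields
\begin{equation}\label{second}
\|g_2\|=o(\|g\|).
\end{equation}

\section{The Radon transform}

Let $\cR\varphi(\theta)$ be the mean value of $\varphi$ over $S^{n-1}\cap\theta^\perp$. Then
\begin{equation}\label{sections}
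\vol_{n-1}(K\cap\theta^\perp)=\kappa_{n-1}\cR[\rho^{n-1}](\theta)=\kappa_{n-1}(1+\cR g(\theta)).
\end{equation}
We need two classical facts (see \cite[Chapter 3]{G}). If $\varphi=\sum\varphi_m$ is the spherical harmonic expansion of an even Lipschitz function, then
\[
\|\nabla\varphi\|^2=\sum_m m(m+n-2)\|\varphi_m\|^2,\qquad \cR\varphi=\sum_m\lambda_m\varphi_m,
\]
where
\[
\lambda_0=1,\qquad\lambda_{m+2}=-\frac{m+1}{m+n-1}\,\lambda_m\qquad(m=0,2,4,\dots).
\]
In particular, $\cR$ preserves mean values and $\lambda_4=\frac{3}{n^2-1}$. Since $n\ge3$, we have $|\lambda_{m+2}|\le(1-\frac1{m+2})|\lambda_m|$, so $|\lambda_m|$ decreases to $0$.

The operator $\cR$ increases neither the $L^2$-norm nor the uniform norm. It commutes with rotations, and therefore preserves the Lipschitz class. As in \eqref{lin1}, for every fixed $p\in\mathbb R$,
\begin{equation}\label{lin2}
(1+\cR g)^p=1+p\,\cR g+o(\|g\|).
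\end{equation}

\begin{lemma}\label{spectral}
We have
\begin{align}
\|\cR g\|&\le\Big(\frac{3}{n^2-1}+o(1)\Big)\|g\|,\label{contraction}\\
\|\nabla g\|^2&\ge\big(4(n+2)-o(1)\big)\|g\|^2.\label{poincare}
\end{align}
Moreover, for every $\varepsilon>0$ there is $C_\varepsilon$, depending only on $\varepsilon$ and $n$, such that
\begin{equation}\label{smoothing}
\|\nabla\cR g\|\le\varepsilon\|\nabla g\|+C_\varepsilon\|g\|.
\end{equation}
\end{lemma}

\begin{proof}
For $m\ge4$ we have $|\lambda_m|\le\frac3{n^2-1}$ and $m(m+n-2)\ge4(n+2)$. Together with \eqref{second}, this gives the first two estimates. In the sum
\[
\|\nabla\cR g\|^2=\sum_m\lambda_m^2\,m(m+n-2)\|g_m\|^2,
\]
the terms with $|\lambda_m|\le\varepsilon$ contribute at most $\varepsilon^2\|\nabla g\|^2$, and the finitely many remaining ones at most $C_\varepsilon^2\|g\|^2$.
\end{proof}

\section{The surface area}

Let $s$ be the ratio of the surface area of $K$ to that of $B_2^n$. At a point $\theta$ where $\rho$ is differentiable, the vector $N=\rho\,\theta-\nabla\rho$ is an outer normal to $K$ at $\rho\,\theta$. By convexity,
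\begin{equation}\label{support}
\langle x,N\rangle\le\langle\rho\,\theta,N\rangle=\rho^2\qquad\forall x\in K.
\end{equation}

\begin{lemma}\label{area}
We have $\displaystyle s-1=\frac{1+o(1)}{2(n-1)^2}\,\|\nabla g\|^2$.
\end{lemma}

\begin{proof}
Taking $x=(\min\rho)N/|N|$ in \eqref{support}, we see that $\rho\le|N|\le\rho^2/\min\rho$. So $|N|\to1$ uniformly. The surface area in polar coordinates is given by $s=\int\rho^{n-2}|N|\,d\sigma$. Since $\int\rho^{n-1}d\sigma=1$ and $|N|^2=\rho^2+|\nabla\rho|^2$,
\[
s-1=\int\frac{\rho^{n-2}|\nabla\rho|^2}{|N|+\rho}\,d\sigma=\frac{1+o(1)}2\,\|\nabla\rho\|^2.
\]
It remains to note that $\nabla g=(n-1)\rho^{n-2}\nabla\rho$.
\end{proof}

The next lemma is needed only for Problem 5.

\begin{lemma}\label{gap}
We have $\displaystyle\|\nabla g\|^2\le C\int(h-\rho)\,d\sigma\le C'\|\nabla g\|\,\|\nabla h\|$.
\end{lemma}

\begin{proof}
The radial function of the orthogonal projection $K|\theta^\perp$ is at most its support function, which is the restriction of $h$ to $\theta^\perp$. Therefore Cauchy's projection formula gives
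\[
s=\int\frac{\vol_{n-1}(K|\theta^\perp)}{\kappa_{n-1}}\,d\sigma(\theta)\le\int\cR[h^{n-1}]\,d\sigma=\int h^{n-1}d\sigma.
\]
Thus $s-1\le\int(h^{n-1}-\rho^{n-1})\,d\sigma\le C\int(h-\rho)\,d\sigma$, and the first inequality follows from Lemma \ref{area}.

If $h$ is differentiable at $\theta$, then $x=h\,\theta+\nabla h$ is the point of $K$ at which $\langle\cdot,\theta\rangle$ attains its maximum (\cite[Corollary 1.7.3]{Sch}). With this $x$, inequality \eqref{support} becomes
\begin{equation}\label{contact}
\rho\,(h-\rho)\le\langle\nabla\rho,\nabla h\rangle\qquad\text{almost everywhere.}
\end{equation}
So $h-\rho\le C|\nabla g|\,|\nabla h|$, and the Cauchy-Schwarz inequality finishes the proof.
\end{proof}

\section{The fifth Busemann-Petty problem near the ball}

Suppose that our bodies satisfy \eqref{bp5}. By \eqref{sections},
\[
h=b\,(1+\cR g)^{-1}
\]
for some number $b$, and $b\to1$ because $h\to1$ and $\cR g\to0$ uniformly. In particular, $\|\nabla h\|\le2\|\nabla\cR g\|$. Lemma \ref{gap} and \eqref{smoothing}, with a small $\varepsilon$ depending only on $n$, now give
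\[
\|\nabla g\|\le C\|\nabla h\|\le\tfrac12\|\nabla g\|+C'\|g\|.
\]
Hence both $\|\nabla g\|$ and $\|\nabla h\|$ are at most $C\|g\|$. Since $h-\rho\ge0$, another application of Lemma \ref{gap} shows that
\[
\|h-\rho\|^2\le\|h-\rho\|_\infty\int(h-\rho)\,d\sigma\le C\|h-\rho\|_\infty\|g\|^2=o(\|g\|^2).
\]

On the other hand, by \eqref{lin1} and \eqref{lin2},
\[
h-\rho=(b-1)-\Big(\frac{g}{n-1}+\cR g\Big)+o(\|g\|).
\]
The functions $g$ and $\cR g$ are orthogonal to constants, so \eqref{contraction} implies
\[
\|h-\rho\|\ge\frac{\|g\|}{n-1}-\|\cR g\|-o(\|g\|)\ge\Big(\frac{n-2}{n^2-1}-o(1)\Big)\|g\|.
\]
As $n\ge3$ and $\|g\|>0$, the two estimates for $\|h-\rho\|$ contradict each other.

\section{The eighth Busemann-Petty problem near the ball}

Suppose now that our bodies satisfy \eqref{bp8}. The formulas for the surface area and the volume in terms of the surface area measure, which hold for all convex bodies (\cite[Sections 4.2 and 5.1]{Sch}), read
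\[
\int f_K\,d\sigma=s,\qquad\int hf_K\,d\sigma=\frac{\vol_n(K)}{\kappa_n}=\int\rho^n\,d\sigma.
\]
Thus $F=f_K/s$ has mean value $1$. Since $\cR g$ has mean zero, \eqref{bp8}, \eqref{sections} and \eqref{lin2} give
\[
F=\frac{(1+\cR g)^{n+1}}{\int(1+\cR g)^{n+1}d\sigma}=1+(n+1)\cR g+o(\|g\|).
\]
From $\rho\le h$ we obtain
\[
s\int\rho F\,d\sigma\le\int hf_K\,d\sigma=\int\rho\,(1+g)\,d\sigma.
\]
Subtract $\int\rho F\,d\sigma$ from both sides. As $1+g-F$ has mean zero, the result is
\[
(s-1)\int\rho F\,d\sigma\le\int(\rho-1)(1+g-F)\,d\sigma\le\|\rho-1\|\,\big(\|g\|+\|F-1\|\big).
\]
Here $\int\rho F\,d\sigma\to1$, while \eqref{lin1} and \eqref{contraction} show that
\[
\|\rho-1\|=\frac{1+o(1)}{n-1}\,\|g\|,\qquad\|F-1\|\le\frac{3+o(1)}{n-1}\,\|g\|.
\]
Consequently,
\[
s-1\le\frac{n+2+o(1)}{(n-1)^2}\,\|g\|^2.
\]
By Lemma \ref{area}, this means that $\|\nabla g\|^2\le(2(n+2)+o(1))\|g\|^2$, which contradicts \eqref{poincare} because $\|g\|>0$. The theorem is proved.\qed

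\end{document}
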